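\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathrm D}
\newcommand{\dpoly}{\mathrm D^{\bullet}_{poly}(X)}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title[The enveloping algebra of the shifted tangent bundle]{The enveloping algebra of the shifted tangent bundle in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
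Let $X$ be a smooth separated scheme of relative dimension $d$ over a commutative ring. When the ring is a field of characteristic $0$, Ramadoss proved that the complex $\dpoly$ of polydifferential operators is the universal enveloping algebra of $T_X[-1]$ in the derived category of $X$. Theorem 1 determines exactly when this holds over an arbitrary ring. The criterion is one linear equation in $\End(T_X^{\otimes p})$ for each prime $p\le d+1$ that is not invertible on $X$. It does not involve the Atiyah class. When it fails, $T_X[-1]$ has no universal enveloping algebra at all.

When the criterion holds, Theorem 2 gives explicit formulas for the product of $\dpoly$ and for the big Chern classes. Theorem 3 evaluates the criterion for every cominuscule flag variety other than $\mathbb P^1$: in characteristic $p$, it holds if and only if $p$ exceeds the Coxeter number. Hence, for $d\ge2$, Ramadoss's theorem holds for all smooth $d$-folds in characteristic $p$ if and only if $p\ge d+2$.

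\medskip
\noindent{\it Keywords:} polydifferential operators, Atiyah class, universal enveloping algebra, big Chern classes, Verlinde category.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of main results}

This paper asks how much of the work of Ramadoss [15] depends on characteristic $0$.

Let $k$ be a commutative ring and let $X$ be a smooth separated $k$-scheme of relative dimension $d\geq1$, with tangent bundle $T$. Let $\D(X)$ be the derived category of $\OO_X$-modules with quasi-coherent cohomology. Write $U=\dpoly$ for the complex of polydifferential operators, put $\g=T[-1]$, and let $\iota:\g\to U$ be the inclusion of the vector fields. The Atiyah class of $T$ is a bracket $\alpha:\g\otimes\g\to\g$. Theorem 3 of [15] says that, over a field of characteristic $0$, the pair $(U,\iota)$ is a \emph{universal enveloping algebra} of $\g$. This means that every Lie morphism $f:\g\to A$ to an associative algebra in the derived category equals $\bar f\iota$ for a unique algebra morphism $\bar f:U\to A$.

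Since $\g$ is odd, one must keep track of squares when $2$ is not invertible. Otherwise the statement fails already for the affine line. Let $\rho_2:\Gamma^2T\to T\otimes T$ be the inclusion of the symmetric tensors. The Atiyah class refines to a squaring map $q:\Gamma^2T[-2]\to\g$, which we recall in Section 2. We call $f:\g\to A$ a \emph{Lie morphism} if
\begin{equation}\label{lie}
m_A\circ(f\otimes f)\circ\rho_2=f\circ q .
\end{equation}
When $2$ is invertible, this is the definition used in [15].

The exterior powers of $T$ have the presentation
$$\RR_n=\bigoplus_{i=1}^{n-1}T^{\otimes(i-1)}\otimes\Gamma^2T\otimes T^{\otimes(n-i-1)}\xrightarrow{\ \rho_n\ }T^{\otimes n}\xrightarrow{\ \pi_n\ }\wedge^nT\to0 .$$
Let $N_n\in\End(T^{\otimes n})$ be the antisymmetrizer, that is, the signed sum of all permutations of the factors. We consider two conditions on the vector bundle $T$.
\begin{itemize}
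\item[$(\mathrm P_n)$] There are $s_n:\wedge^nT\to T^{\otimes n}$ and $u_n:T^{\otimes n}\to\RR_n$ such that $\id=s_n\pi_n+\rho_nu_n$.
\item[$(\mathrm N_n)$] There are $\varphi:T^{\otimes n}\to T^{\otimes n}$ and $u:T^{\otimes n}\to\RR_n$ such that $\id=\varphi N_n+\rho_nu$.
\end{itemize}

\begin{thm}
The following are equivalent.
\begin{enumerate}
\item[(i)] $(U,\iota)$ is a universal enveloping algebra of $\g$ in $\D(X)$.
\item[(ii)] $\g$ has some universal enveloping algebra in $\D(X)$.
\item[(iii)] $(U,\iota)$ has the universal property for those algebras $A$ which are perfect complexes.
\item[(iv)] $(\mathrm P_n)$ holds for every $n$.
\item[(v)] $(\mathrm N_p)$ holds for every prime $p\le d+1$ which is not invertible on $X$.
\end{enumerate}
\end{thm}

Condition (v) is empty when $(d+1)!$ is invertible. In characteristic $p$ it is at most one linear equation. By (iii), the same criterion decides the universal property in the category $\D^+(X)$ of [15].

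Other forms of Ramadoss's theorem are due to Roberts and Willerton [16], to Chen, Sti\'enon and Xu [4] for Lie pairs, to Cheng, Chen and Ni [6] for dg manifolds, and to Calaque and Grivaux [3] for quantized cycles. All of these are in characteristic $0$. Markarian [13] allows characteristic $p>d$, but he defines an enveloping algebra by the Poincar\'e--Birkhoff--Witt (PBW) property instead of the universal property. The additive Hochschild--Kostant--Rosenberg (HKR) decomposition in characteristic $p$ is studied by Yekutieli [17], Antieau and Vezzosi [2], Antieau, Bhatt and Mathew [1], and Mundinger [14].

The implication (iv)$\Rightarrow$(i) is a version without denominators of the reverse PBW theorem [3, Proposition 2.7]. The main points of Theorem 1 are its converse and the reduction to prime degrees. To prove that (v) is necessary, we use the theorem of Coulembier, Etingof and Ostrik [8] on fibre functors to the Verlinde category.

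The formulas of [15] extend to the whole range of Theorem 1. For $f:\g\to A$, let $f_n:\g^{\otimes n}\to A$ be $f^{\otimes n}$ followed by multiplication, with $f_0$ the unit. Let $b_n:\RR_n[-n]\to\g^{\otimes(n-1)}$ apply $q$ to the factor $\Gamma^2T[-2]$ of each summand.

\begin{thm}
Assume the conditions of Theorem 1, and choose $s_n,u_n$ as in $(\mathrm P_n)$. For $l\le n$ put
$$\Psi_{nl}=\pi_l\,(b_{l+1}u_{l+1})\cdots(b_nu_n):\ \g^{\otimes n}\to\wedge^lT[-l].$$
\begin{enumerate}
\item[(i)] The map $I=\sum_l\iota_ls_l:\bigoplus_l\wedge^lT[-l]\to U$ is an isomorphism. Under $I$, the product on the summands of degrees $a$ and $b$ is $\sum_l\Psi_{a+b,l}\,(s_a\otimes s_b)$.
\item[(ii)] Every Lie morphism $f$ satisfies $f_n=\sum_{l\le n}f_ls_l\Psi_{nl}$. If $2$ is invertible, the big Chern classes $t_n(E)\in H^n(X,\Omega^{\otimes n})$ of a vector bundle $E$ are therefore given by
$$t_n(E)=\sum_{l\le n}\chi_l(E)\circ\Psi_{nl},\qquad \chi_l(E):=t_l(E)\circ s_l\in H^l(X,\Omega^l).$$
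\item[(iii)] If $(d+1)!$ is invertible, we may take $s_l$ to be the normalized antisymmetrization. Then $I$ is the HKR map, $\sum_l\chi_l$ is the Chern character, and
$$m\circ(I\otimes\iota)=I\circ\mu\circ\frac{\omega}{1-e^{-\omega}} .$$
Here $\mu$ is the wedge product and $\omega$ is the endomorphism of $\bigoplus_l\wedge^lT[-l]\otimes\g$ given, with Koszul signs, by $x_1\cdots x_l\otimes y\mapsto\sum_i\pm\, x_1\cdots\widehat{x_i}\cdots x_l\otimes\alpha(x_i,y)$.
\end{enumerate}
\end{thm}

Parts (i) and (iii) extend Corollary 1 of [15], which is the derived form of Theorem 1 there. Part (ii) extends Theorem 5 of [15]. We do not claim an extension of the chain-level statements of [15] about free Lie algebras.

Finally, we evaluate the criterion on the cominuscule flag varieties. These are the Grassmannians, the quadrics of dimension at least $3$, the Lagrangian Grassmannians, the spinor varieties, and two varieties of types $E_6$ and $E_7$.

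\begin{thm}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X=G/P\neq\mathbb P^1$ be a cominuscule flag variety, and let $h$ be the Coxeter number of $G$. The conditions of Theorem 1 hold if and only if $p>h$.
\end{thm}

For $\mathbb P^d$ we have $h=d+1$. Since $(\mathrm P_n)$ is preserved by extension of the base field, we obtain the optimal bound in terms of dimension.

\begin{cor}
Let $k$ be a field of characteristic $p>0$ and let $d\geq2$. Then $U$ is the universal enveloping algebra of $\g$ for every smooth separated $X$ of dimension $d$ if and only if $p\ge d+2$.
\end{cor}

Curves satisfy Theorem 1 in every characteristic, since there $\Gamma^2T=T\otimes T$. On $\mathbb P^{p-1}$ with $p$ odd, the HKR map is an isomorphism, so extensions of Lie morphisms are unique. Theorems 1 and 3 then show that some Lie morphism to a perfect algebra has no extension. Thus the PBW property of [13] is strictly weaker than the universal property. On the other hand, for $p\geq5$ the universal property holds for the quadric of the same dimension $p-1$, and for a Grassmannian of dimension $(p-1)^2/4$.

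\subsection{Structure of this paper}

Section 2 recalls the algebra $U$ and the map $q$. Section 3 compares the splitting conditions on $T$. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6 respectively. The Appendix contains the step of Section 3 that needs the Verlinde category.

\subsection*{Notation}

Algebras and their morphisms are unital. Tensor products in $\D(X)$ are derived, and $\tau$ denotes the symmetry. The group $S_n$ acts on $n$-th tensor powers of bundles by permutations \emph{multiplied by their signs}. On $T^{\otimes n}[-n]=\g^{\otimes n}$ this is the action given by $\tau$. Thus $N_n=\sum_{\sigma\in S_n}\sigma$. We write $N_n=j_n\pi_n$, where $j_n:\wedge^nT\to T^{\otimes n}$.

\section{The algebra $U$ and the squaring map}

Let $\Diff$ be the sheaf of $k$-linear differential operators on $X$ in the sense of Grothendieck, viewed as a left $\OO_X$-module. Then $U$ is the tensor algebra of $\Diff$ placed in degree $1$. Its differential is the $\OO_X$-linear derivation determined by
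$$(d_HD)(a,b)=aD(b)-D(ab)+D(a)b .$$
As a complex, $U=\OO_X\oplus\bar U$, where $\bar U$ is the ideal of elements of positive degree. The projection $\epsilon:U\to\OO_X$ is an algebra morphism. The next statement is the local HKR theorem (compare [17]).

\begin{prop}\label{hkr}
$U$ is an algebra in $\D(X)$ and a perfect complex. The map $\iota$ induces an isomorphism of graded algebras $\wedge^\bullet T\cong\mathcal H^\bullet(U)$.
\end{prop}

\begin{proof}
In \'etale coordinates, $\Diff$ has the basis of divided derivatives $\partial^{[J]}$, and $\partial^{[J]}(ab)=\sum_{J'+J''=J}\partial^{[J']}(a)\,\partial^{[J'']}(b)$. Hence $U$ is locally $\OO_X\otimes_{\mathbb Z}C$, where $C$ is the cobar construction on the graded dual of $\mathbb Z[x_1,\dots,x_d]$. The terms of $C$ are free abelian groups, so $U$ is K-flat and $U\otimes U$ is the derived tensor product. The cohomology of $C$ is $\operatorname{Ext}^\bullet_{\mathbb Z[x_1,\dots,x_d]}(\mathbb Z,\mathbb Z)$, the exterior algebra on the classes of the $\partial_i$. It is free over $\mathbb Z$, so its formation commutes with $\OO_X\otimes_{\mathbb Z}-$.
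\end{proof}

Let $\Diff_+^{\le2}$ consist of the operators of order at most $2$ that kill $1$. We have $d_H\partial_i^{[2]}=-\partial_i\otimes\partial_i$, and $d_H(\partial_i\partial_j)=-\partial_i\otimes\partial_j-\partial_j\otimes\partial_i$ for $i\ne j$. So there is an exact sequence
\begin{equation}\label{second}
0\to T\to\Diff_+^{\le2}\xrightarrow{\ d_H\ }\Gamma^2T\to0 .
\end{equation}
Its last two terms form a subcomplex of $U$ which is quasi-isomorphic to $\g$. The inclusion of $\Gamma^2T[-2]$ in this subcomplex defines $q:\Gamma^2T[-2]\to\g$. By construction, $\iota$ satisfies \eqref{lie}.

Define $\nu:T\otimes T\to\Gamma^2T$ by $\nu(v\otimes w)=v\otimes w+w\otimes v$. Then $\rho_2\nu=\id-\tau$ on $\g\otimes\g$. Composition of operators maps the Atiyah sequence
$$0\to T\to\Diff^{\le1}\otimes_{\OO_X}T\to T\otimes T\to0$$
of [12, Section 1.1] to \eqref{second}, inducing $-\nu$ on the quotients. Hence $q\nu$ is the Atiyah class up to sign, and we fix the sign by setting $\alpha=q\nu$. Composing \eqref{lie} with $\nu$ gives
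$$m_A(\id-\tau)(f\otimes f)=f\alpha .$$
If $2$ is invertible then $\nu$ has a section, so this identity is equivalent to \eqref{lie}.

\section{Splitting conditions on tensor powers}

In this section $T$ may be any vector bundle of rank $d$. The conditions $(\mathrm P_n)$ and $(\mathrm N_n)$ are trivial for $n\le1$. Condition $(\mathrm P_n)$ forces $\pi_ns_n=\id$. Condition $(\mathrm N_n)$ implies $(\mathrm P_n)$, with $s_n=\varphi j_n$.

\subsection{The Koszul sequences}

For $n\ge2$ we have the exact sequence
\begin{equation}\label{koszul}
\wedge^{n-2}T\otimes\Gamma^2T\xrightarrow{\ \partial_n\ }\wedge^{n-1}T\otimes T\xrightarrow{\ \mu_n\ }\wedge^nT\to0,
\end{equation}
where $\mu_n$ is the wedge product and $\partial_n=(\mu_{n-1}\otimes\id)(\id\otimes\rho_2)$. We say that it \emph{splits} if $\id=s\mu_n+\partial_nu$ for some maps $s$ and $u$.

\begin{lem}\label{KP}
If \eqref{koszul} splits for all $n\geq2$, then $(\mathrm P_n)$ holds for all $n$.
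\end{lem}

\begin{proof}
We use induction on $n$. For maps into $T^{\otimes n}$, write $\equiv$ for equality modulo maps that factor through $\rho_n$. Put $t=s_{n-1}\otimes\id$ and $\pi'=\pi_{n-1}\otimes\id$. Then $t\pi'\equiv\id$ by $(\mathrm P_{n-1})$. Since $\partial_n=\pi'(s_{n-2}\otimes\rho_2)$, we get $t\partial_n\equiv s_{n-2}\otimes\rho_2\equiv0$. Therefore
$$\id\equiv t(s\mu_n+\partial_nu)\pi'\equiv ts\,\pi_n ,$$
which is $(\mathrm P_n)$.
\end{proof}

\subsection{Prime degrees suffice}

The next proposition is in the spirit of Coulembier's comparison of the higher Frobenius twists with the first one [7, Lemma 4.1.7].

\begin{prop}\label{primes}
If $(\mathrm N_p)$ holds for every prime $p\le d+1$ not invertible on $X$, then $(\mathrm N_n)$ holds for all $n$.
\end{prop}

\begin{proof}
Since $N_{d+1}=0$, condition $(\mathrm N_{d+1})$ says that $\rho_{d+1}$ has a section. Then $\rho_n$ has one for every $n>d+1$. So we may assume that $2\le n\le d+1$ and, by induction, that $(\mathrm N_m)$ holds for $m<n$.

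\emph{Step 1 (Good subgroups).} Let $Q$ be the quotient of $\End(T^{\otimes n})$ by the right ideal of maps that factor through $\rho_n$. Let $\xi\in Q$ be the class of $\id$. Condition $(\mathrm N_n)$ says that $\xi\in QN_n$. If $\sigma$ is an adjacent transposition, then $\id-\sigma$ factors through $\rho_n$. Hence $\xi\sigma=\xi$ for all $\sigma\in S_n$.

For a subgroup $H\subset S_n$ put $N_H=\sum_{\sigma\in H}\sigma$, and call $H$ \emph{good} if $\xi\in QN_H$. A subgroup of a good subgroup is good. If $\xi=\eta N_H$, then summing over right cosets gives
\begin{equation}\label{index}
[S_n:H]\,\xi=\eta N_n .
\end{equation}

\emph{Step 2 (Blocks).} Suppose that $(\mathrm N_m)$ holds, with $\id=\varphi N_m+\rho_mu$. If $\varphi N_m$ acts on the first $m$ factors of $T^{\otimes n}$, then it fixes $\xi$. By conjugation, the same is true for any ordered $m$-tuple of factors.

Take several disjoint ordered $m$-tuples, which we call blocks. Let $B$ be the product of their symmetric groups, and let $e$ act as $\varphi N_m$ on every block. Then $\xi e=\xi$, and $e=\varphi_BN_B$ for some $\varphi_B$. In particular $B$ is good. Moreover, $e$ commutes with the permutations that interchange whole blocks and preserve their orderings.

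\emph{Step 3 (Rows and columns).} Let $p\le n$ be a prime not invertible on $X$, and put $m=\lfloor n/p\rfloor$. Arrange $pm$ of the factors in $m$ rows of length $p$. The columns have length $m<n$, so the column group is good by Step 2. Hence its subgroup $H\cong S_m$ that permutes the rows is good, say $\xi=\eta N_H$.

Now apply Step 2 to the rows, using $(\mathrm N_p)$. With $B$ the row group,
$$\xi=\xi e=\eta N_He=\eta eN_H=\eta\varphi_BN_BN_H .$$
So the wreath product $B\rtimes H$ is good. Its order is $(p!)^m\,m!$, and so its index in $S_n$ is prime to $p$.

\emph{Step 4.} The functions $c\in H^0(X,\OO_X)$ with $c\xi\in QN_n$ form an ideal. By \eqref{index}, it contains $n!$. By Step 3, it also contains an integer prime to $p$ for each non-invertible prime $p\le n$. It therefore lies in no maximal ideal, and so it contains $1$.
\end{proof}

\subsection{The converse}

\begin{prop}\label{PN}
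If $(\mathrm P_n)$ holds for all $n$, then $(\mathrm N_n)$ holds for all $n$.
\end{prop}

\begin{proof}
It suffices to find a left inverse $r_n$ of $j_n$, since then $\varphi=s_nr_n$ satisfies $\varphi N_n=s_n\pi_n$. This is trivial for $n>d$. For $n=d$ it is Proposition \ref{top} of the Appendix.

Let $n<d$, and let $c$ be the sum of a set of left coset representatives of $S_n\times S_{d-n}$ in $S_d$. Then $j_d(x\wedge y)=c(j_nx\otimes j_{d-n}y)$. The pairing
$$r_d\circ c\circ(\id\otimes j_{d-n}):\ T^{\otimes n}\otimes\wedge^{d-n}T\to\wedge^dT$$
thus restricts along $j_n$ to the wedge product. Its adjoint is a map from $T^{\otimes n}$ to $\mathcal Hom(\wedge^{d-n}T,\wedge^dT)=\wedge^nT$, and this map is a left inverse of $j_n$.
\end{proof}

\section{Proof of Theorem 1}

Propositions \ref{primes} and \ref{PN} show that (iv) and (v) are equivalent. Clearly (i) implies (ii) and (iii).

\medskip
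\emph{Step 1 ((iv) implies (i)).} Let $f:\g\to A$ be a Lie morphism. Equation \eqref{lie} and associativity give $f_n\rho_n=f_{n-1}b_n$. By $(\mathrm P_n)$,
$$f_n=f_ns_n\pi_n+f_{n-1}b_nu_n .$$
Put $I_f=\sum_{l\le d}f_ls_l$ and $\Psi_n=\sum_{l\le n}\Psi_{nl}$. Iterating the last identity gives
\begin{equation}\label{straighten}
f_n=I_f\Psi_n ,
\end{equation}
where $\Psi_n$ does not depend on $f$.

By Proposition \ref{hkr}, the map $I=I_\iota$ induces $\pi_ls_l=\id$ on $\mathcal H^l$. So it is an isomorphism. Define $\bar f=I_fI^{-1}$. Applying \eqref{straighten} to both $\iota$ and $f$, we get $\bar f\iota_n=f_n$ for all $n$. In particular, $\bar f$ is unital and $\bar f\iota=f$. Moreover,
$$\bar f\,m\,(\iota_a\otimes\iota_b)=f_{a+b}=m_A(\bar f\otimes\bar f)(\iota_a\otimes\iota_b).$$
Compose with $s_a\otimes s_b$ and sum over $a,b\le d$. This shows that $\bar fm$ and $m_A(\bar f\otimes\bar f)$ agree after composition with the isomorphism $I\otimes I$. So $\bar f$ is an algebra morphism. Any algebra morphism $f'$ with $f'\iota=f$ satisfies $f'I=I_f$, so $f'=\bar f$.

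\medskip
\emph{Step 2 (Test algebras).} Assume (iii). Consider the maps
\begin{align*}
\lambda&=m(\id\otimes\iota):\ U\otimes\g\to\bar U\subset U,\\
\partial&=(\lambda\otimes\id)(\id\otimes\rho_2)-\id\otimes q:\ U\otimes\Gamma^2T[-2]\to U\otimes\g .
\end{align*}
We claim that for every perfect complex $C$, composition with $\lambda$ gives a bijection
\begin{equation}\label{coker}
\Hom(\bar U,C)\ \cong\ \{c'\in\Hom(U\otimes\g,C):c'\partial=0\}.
\end{equation}

Let $M=R\mathcal Hom(U,C)$, so that $\Hom(Z,M)=\Hom(U\otimes Z,C)$ for all $Z$. Give $M$ the coinduced left action $a:U\otimes M\to M$, which is adjoint to
$$U\otimes U\otimes M\xrightarrow{\ m\otimes\id\ }U\otimes M\xrightarrow{\ \mathrm{ev}\ }C .$$
For a left $U$-module $Z$ in $\D(X)$, the module maps $Z\to M$ correspond bijectively to the morphisms $\delta':Z\to C$. The module map attached to $\delta'$ is adjoint to the composite of the action $U\otimes Z\to Z$ with $\delta'$.

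Let $U$ act on $M$ from the right through $\epsilon$, and form the square-zero extension $A=U\oplus M$. This is an algebra in $\D(X)$, and it is perfect by Proposition \ref{hkr}. We describe the two kinds of morphism into $A$.

A map $(\id,\delta):U\to A$ is an algebra morphism exactly when $\delta$ kills the unit and $\delta m=a(\id\otimes\delta)+\delta\otimes\epsilon$. This says that $\delta$ is a left module map $\bar U\to M$, extended by zero on $\OO_X$. Such maps correspond to the morphisms $\delta':\bar U\to C$.

Since $\epsilon\iota=0$, a map $(\iota,c):\g\to A$ is a Lie morphism exactly when $a(\iota\otimes c)\rho_2=cq$. For the adjoint $c':U\otimes\g\to C$ of $c$, this says that $c'\partial=0$.

Restriction along $\iota$ sends $\delta'$ to $\delta'\lambda$. By (iii), every Lie morphism $(\iota,c)$ extends uniquely to $U$. The first component of the extension is $\id$, by uniqueness for the perfect algebra $U$. This proves \eqref{coker}.

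\medskip
\emph{Step 3 ((iii) implies (iv)).} First take $C$ to be the cone of $\lambda:U\otimes\g\to\bar U$. The injectivity in \eqref{coker} shows that the canonical map $\bar U\to C$ is zero. So $\lambda$ has a section $s$.

Next take $C$ to be the cone of $\partial$. The surjectivity in \eqref{coker} shows that the canonical map $c':U\otimes\g\to C$ factors through $\lambda$. Hence $c'(\id-s\lambda)=0$, and therefore
$$\id=s\lambda+\partial u$$
for some morphism $u$. Apply $\mathcal H^n$ to this identity. The map $q$ vanishes on affine open sets, so $\id\otimes q$ is zero on cohomology sheaves. By Proposition \ref{hkr}, $\lambda$ and $\partial$ then induce $\mu_n$ and $\partial_n$. Thus \eqref{koszul} splits for all $n\ge2$, and Lemma \ref{KP} gives (iv).

\medskip
\emph{Step 4 ((ii) implies (i)).} Let $U'$ be a universal enveloping algebra of $\g$, and let $\theta:U'\to U$ be induced by $\iota$. Let $i:Y\to X$ be the inclusion of an affine open subset. The functor $i^*$ is symmetric monoidal, with right adjoint $Ri_*:\D(Y)\to\D(X)$. For an algebra $A$ in $\D(Y)$, the adjunction identifies algebra morphisms $i^*U'\to A$ with algebra morphisms $U'\to Ri_*A$. It does the same for Lie morphisms. Hence $i^*U'$ is a universal enveloping algebra of $i^*\g$.

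Exact sequences of vector bundles split on $Y$, so $Y$ satisfies (iv). By Step 1, $i^*U$ is also a universal enveloping algebra of $i^*\g$. Thus $i^*\theta$ is an isomorphism for every $Y$, and so $\theta$ is an isomorphism. \qed

\section{The product formula and the big Chern classes}

\begin{proof}[Proof of Theorem 2]
We saw in Section 4 that $I$ is an isomorphism. Equation \eqref{straighten} gives
$$m(\iota_as_a\otimes\iota_bs_b)=\iota_{a+b}(s_a\otimes s_b)=I\,\Psi_{a+b}(s_a\otimes s_b),$$
which proves (i). The first formula in (ii) is \eqref{straighten} itself.

For the second formula, regard the Atiyah class of a perfect complex $M$ as a map $\mathrm{at}_M:\g\otimes M\to M$, with $\mathrm{at}_\g=\alpha$. In any characteristic it is natural in $M$ and obeys the Leibniz rule for tensor products. As in [13] and [16], naturality with respect to the morphism $\mathrm{at}_E$ gives
$$\mathrm{at}_E(\id\otimes\mathrm{at}_E)=\mathrm{at}_E(\alpha\otimes\id)+\mathrm{at}_E(\id\otimes\mathrm{at}_E)(\tau\otimes\id).$$
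When $2$ is invertible, this says that the adjoint $f:\g\to\mathcal End(E)$ is a Lie morphism. By definition $t_n(E)=\tr\circ f_n$. Taking the trace of \eqref{straighten} now proves (ii).

Suppose that $(d+1)!$ is invertible. For $l\le d$, the map $\id-N_l/l!$ is a linear combination of the maps $\id-\sigma$. It therefore factors through $\rho_l$, and we may take $s_l=j_l/l!$. With this choice, $I$ and $\sum_l\chi_l$ are the HKR map and the Chern character as defined in [15].

In the enveloping algebra of a free Lie algebra over $\mathbb Q$ one has the classical identity
$$\mathrm{sym}(x_1\cdots x_n)\,y=\mathrm{sym}\Bigl(\mu\circ\frac{\omega}{1-e^{-\omega}}\,(x_1\cdots x_n\otimes y)\Bigr);$$
see [15, Section 5.2.1 and Appendix]. Expanding the commutators turns it into an identity in $\mathbb Q[S_{n+1}]$. The coefficient of $z^i$ in $z/(1-e^{-z})$ lies in $\mathbb Z[1/(i+1)!]$, and only $i\le n$ occurs. So every term is defined over $\mathbb Z[1/(n+1)!]$. For $n\le d$, let this identity act on $\g^{\otimes(n+1)}$ and compose with $\iota_{n+1}$. Since $\iota$ is a Lie morphism, the commutators may be replaced by $\alpha$. This proves (iii).
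\end{proof}

\section{Cominuscule flag varieties}

Let $k$ be algebraically closed of characteristic $p>0$, and let $G$ be simple and simply connected. Fix a simple root $\gamma_0$ that has coefficient $1$ in the highest root. Let $P$ be the corresponding maximal parabolic subgroup containing the negative Borel subgroup $B$, and let $L$ be its Levi factor.

The tangent bundle of $X=G/P$ is associated with $V=\Lie G/\Lie P$. The weights of $V$ are the roots in which $\gamma_0$ has coefficient $1$, and the unipotent radical of $P$ acts trivially on $V$. Condition $(\mathrm P_n)$ makes sense for representations. It passes to direct summands, because the presentation of $\wedge^n$ is functorial.

\subsection{Two lemmas}

\begin{lem}\label{levi}
$T$ satisfies $(\mathrm P_n)$ if and only if the $L$-module $V$ does.
\end{lem}

\begin{proof}
Let $M$ and $M'$ be among $\RR_n(V)$, $V^{\otimes n}$ and $\wedge^nV$, and put $Z=\Hom_k(M,M')$. The maps between the associated bundles form the $G$-module $\Ind_P^GZ=\Ind_B^GZ$. In every weight of $Z$, the root $\gamma_0$ has coefficient $0$. In a nonzero dominant weight, every simple root has positive coefficient. Since $\Ind_B^G$ kills the non-dominant characters [11, II.2.6], all composition factors of $\Ind_B^GZ$ are trivial. As $G$ is perfect, it acts trivially. Hence $\Ind_P^GZ=Z^P=\Hom_L(M,M')$.
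\end{proof}

\begin{lem}\label{jordan}
Suppose that some $x\in\Lie L$ has on $V$ a nilpotent Jordan block of size $p$, or of size $p-1\ge2$. Then $V$ does not satisfy $(\mathrm P_p)$.
\end{lem}

\begin{proof}
Otherwise the block $J$ satisfies $(\mathrm P_p)$ as a module over the Hopf algebra $k[x]/(x^p)$, with $x$ primitive. If $\dim J=p$, then $J$ and $J^{\otimes p}$ are free. So the line $\wedge^pJ$ cannot be a summand of $J^{\otimes p}$.

If $\dim J=p-1\geq2$, then $J$ is the cosyzygy of $k$, and $k$ is the cosyzygy of $J$. Hence $J\otimes J$ is the sum of $k$ and a free module. Its summand $\Gamma^2J$ has dimension divisible by $p$, so it is free. Therefore $\RR_p(J)$ is free. Since $\wedge^pJ=0$, condition $(\mathrm P_p)$ makes $J^{\otimes p}$ a summand of $\RR_p(J)$. This is impossible, because $p$ does not divide $(p-1)^p$.
\end{proof}

\subsection{Proof of Theorem 3}

\emph{Step 1 (The case $p>h$).} Suppose first that $G$ is simply laced. Let $\varrho$ be half the sum of the positive roots, and let $\gamma$ be a positive root of $L$. A weight $\zeta$ of $\wedge^\bullet V$ is a sum of distinct weights of $V$. Let $\zeta'$ be the sum of the remaining ones. Since $\zeta+\zeta'$ is a character of $L$,
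$$\langle\zeta+\varrho,\gamma^\vee\rangle=\langle\varrho-\zeta',\gamma^\vee\rangle\le h-1 .$$
The inequality holds because $\varrho-\zeta'$ occurs in the Weyl character $\prod_{\beta>0}(e^{\beta/2}+e^{-\beta/2})$ of $\varrho$, and so lies in the convex hull of the Weyl orbit of $\varrho$.

Each weight $\beta$ of $V$ satisfies $\langle\beta,\gamma^\vee\rangle\le1$. So every weight $\zeta$ of the three terms of \eqref{koszul}, formed with $V$, satisfies $\langle\zeta+\varrho,\gamma^\vee\rangle\le h+1\le p$. Their composition factors thus have highest weights in the closed lowest alcove of $L$. Such simple modules are both Weyl modules and induced modules, so they have no extensions among themselves [11, II.5.6 and II.4.13]. Hence \eqref{koszul} splits, and Lemma \ref{KP} applies.

In type $B_m$ we have $h=d+1$, so condition (v) of Theorem 1 is empty. In type $C_m$ we have $h=2m$, $L=GL(W)$ and $V\cong\Sym^2W$, with $\dim W=m$. The Grassmannian of $m$-planes in $k^{2m}$ has the same Coxeter number, and its tangent module restricts to the $GL(W)$-module $W\otimes W$. By the simply laced case and Lemma \ref{levi}, $W\otimes W$ satisfies every $(\mathrm P_n)$. So does its summand $V$.

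\medskip
\emph{Step 2 (The case $p=2$).} Since $X\ne\mathbb P^1$, there is a simple root $\gamma$ adjacent to $\gamma_0$. The root vector $e_\gamma$ has square zero on $V$, and it does not kill $e_{\gamma_0}$. Lemma \ref{jordan} applies.

\medskip
\emph{Step 3 (Classical types, $3\le p\le h$).} By Lemma \ref{jordan}, it suffices to find $x\in\Lie L$ with $x^p=0$ and $x^{p-2}\ne0$ on $V$. Each Jordan block below is extended by zero on a complement.

For a Grassmannian, $V=W'\otimes W''$ with $\dim W'+\dim W''=h$. Take blocks $x'$ and $x''$ of sizes $a,b\ge1$ with $a+b=p$, and let $x$ be their sum. Then $x^p=0$ and $x^{p-2}=\binom{p-2}{a-1}(x')^{a-1}\otimes(x'')^{b-1}\ne0$.

For a quadric, $h$ is even and $d\geq h-1$, so $p\le d$. The orthogonal Lie algebra of $V$ contains a block of size $p$, supported on a nondegenerate subspace.

For a Lagrangian Grassmannian, $V\cong\Sym^2W$ with $2\dim W=h$. Take a block of size $r=(p+1)/2$ on $W$, with basis $v_i=x^iv_0$. Then $x^p=0$ and $x^{p-1}(v_0^2)=\binom{p-1}{r-1}v_{r-1}^2\ne0$.

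For a spinor variety, $V\cong\wedge^2W$ with $2\dim W-2=h$. Take a block of size $(p+3)/2\le p$ on $W$, and put $i=(p-3)/2$. Then $x^p=0$, and the coefficient of $v_i\wedge v_{i+2}$ in $x^{p-2}(v_0\wedge v_1)$ is $\binom{p-2}{i}-\binom{p-2}{i+2}\equiv\pm2\pmod p$.

\medskip
\emph{Step 4 (Exceptional types, $3\le p\le h$).} In type $E_6$ we have $h=12$, and $V$ is a half-spin module of $\mathrm{Spin}_{10}$. Under $\mathrm{Spin}_8$ it has an $8$-dimensional summand, on which the Lie algebra acts as the full orthogonal Lie algebra. This gives a block of size $p$ for $p\le7$. In type $E_7$ we have $h=18$, and the restriction of $V$ to $\mathrm{Spin}_{10}$ has a half-spin summand. So the primes $p\le11$ for $E_7$ reduce to $E_6$. The cases that remain are $(h,p)=(12,11)$, $(18,13)$ and $(18,17)$.

Let $(x,H,y)$ be the reduction modulo $p$ of the principal $\mathfrak{sl}_2$-triple of $L$, where $x$ is the sum of the simple root vectors. In these cases $L$ has no root of height $p$, so $x^{[p]}=0$. Hence $x^p=0$ on $V$. The vector $v=e_{\gamma_0}$ satisfies $yv=0$ and $Hv=-(h-2)v$. Therefore
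$$y\,x^iv=i(h-1-i)\,x^{i-1}v .$$
For $1\le i\le p-1$ this coefficient is nonzero, except when $(h,p,i)=(18,13,4)$.

In type $E_7$, the module $V$ has one root of each height $1,2,3,4$ and two roots of height $5$. The nonzero structure constants are $\pm1$, so $x^4v\ne0$ in that case as well. Induction on $i$ now gives $x^{p-1}v\ne0$ in all three cases. Lemmas \ref{levi} and \ref{jordan} complete the proof. \qed

\section*{Appendix}

This appendix proves the fact used in Proposition \ref{PN}. Let $\kappa$ be an algebraically closed field of characteristic $p>0$. We use the following published results.

\begin{enumerate}
\item[(a)] Let $A$ be a $\kappa$-algebra. Every multiplicative polynomial law $A\to\kappa$ that is homogeneous of degree $n$ is the determinant of a semisimple $n$-dimensional representation of $A$ (Chenevier [5, Theorem 2.12]).
\item[(b)] An idempotent complete additive $\kappa$-linear category whose endomorphism algebras are finite dimensional and semisimple is abelian and semisimple (Jannsen [10, Lemma 2]).
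\item[(c)] Let $\mathcal S$ be a semisimple rigid symmetric tensor category over $\kappa$ with $\End(\mathbf 1)=\kappa$. Suppose that the lengths of the tensor powers of each object are finite and grow at most exponentially. Then there is a symmetric tensor functor $\mathcal S\to\Ver_p$ (Coulembier, Etingof and Ostrik [8, Theorem 1.1]).
\end{enumerate}

Here $\Ver_p$ is the semisimplification of the category of representations of $\mathbb Z/p$. Its simple objects $L_1,\dots,L_{p-1}$ are the images of the Jordan blocks of those sizes. For odd $p$, the object $L_{p-1}$ is an odd line. The category $\Ver_2$ is that of vector spaces.

\begin{prop}\label{top}
Let $T$ be a vector bundle of rank $d$ on a scheme $X$. If $T$ satisfies $(\mathrm P_d)$ and $(\mathrm P_{d+1})$, then $j_d:\wedge^dT\to T^{\otimes d}$ has a left inverse.
\end{prop}

\begin{proof}
Put $R=H^0(X,\OO_X)=\End(\wedge^dT)$. The composites $rj_d$, for $r:T^{\otimes d}\to\wedge^dT$, form an ideal of $R$. Suppose that this ideal lies in a maximal ideal $\mathfrak m$, and let $\kappa$ be an algebraic closure of $R/\mathfrak m$. Since $\pi_dj_d=d!$, the field $\kappa$ has characteristic $p>0$.

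\emph{Step 1 (A functor to $\Ver_p$).} Consider the category of vector bundles of constant rank on $X$, with morphism spaces $\Hom_X(E,E')\otimes_R\kappa$. A morphism $f$ is \emph{negligible} if $\tr(f'f)=0$ for every $f'$ in the opposite direction. The negligible morphisms form a tensor ideal, and by assumption $j_d$ is negligible. Let $\mathcal S$ be the idempotent completion of the quotient by this ideal. It is rigid and symmetric monoidal, with $\End(\mathbf 1)=\kappa$.

Let $E$ have rank $n$. The determinants on affine open subsets glue to a ring homomorphism from the divided power $\Gamma_R^n(\End_XE)$ to $R$. This is a multiplicative polynomial law of degree $n$. Apply (a) to its base change to $A=\End_X(E)\otimes_R\kappa$. It follows that the trace on $A$ is the character of a semisimple representation of dimension $n$. The kernel of this representation is negligible, so $\End_{\mathcal S}(E)$ is a quotient of its image. Hence $\End_{\mathcal S}(E)$ is semisimple, of dimension at most $n^2$.

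By (b), $\mathcal S$ is semisimple. The length of $E^{\otimes m}$ in $\mathcal S$ is at most $n^{2m}$. So (c) gives an additive symmetric monoidal functor $F$ from vector bundles of constant rank to $\Ver_p$, with $F(j_d)=0$.

Put $W=F(T)$ and $C_n=\operatorname{coker}F(\rho_n)$. The functor $F$ preserves the identities $(\mathrm P_d)$ and $(\mathrm P_{d+1})$. Hence
$$C_{d+1}=0,\qquad C_d=F(\wedge^dT).$$
The object $C_d$ is invertible, so it is nonzero. The map $C_d\to W^{\otimes d}$ induced by $N_d$ is $F(j_d)=0$. We obtain a contradiction by showing that this map is injective.

\emph{Step 2 (Odd $p$).} Let $\sigma$ generate $S_2$. We have $\id-\sigma=\rho_2\nu$ and $(\id-\sigma)\rho_2=2\rho_2$. So $C_n$ is the object $\wedge^nW$ of coinvariants for the signed action of $S_n$ on $W^{\otimes n}$. All exterior powers of the odd line are nonzero. Since $C_{d+1}=0$, the object $W$ is a direct sum of objects $L_i$ with $i\le p-2$.

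For such $i$, the antisymmetrizer vanishes on $L_i^{\otimes(i+1)}$ and $(i+1)!$ is invertible. Hence $\wedge^nL_i=0$ for $n>i$. For $n\le i$, the integer $n!$ is invertible. Thus the map $\wedge^nL_i\to L_i^{\otimes n}$ induced by $N_n$ is injective for every $n$; compare [9].

This property passes to direct sums. Indeed, $\wedge^n(W'\oplus W'')$ is the sum of the objects $\wedge^aW'\otimes\wedge^bW''$ with $a+b=n$. The map $N_n$ preserves the bidegree $(a,b)$, and its component in $(W')^{\otimes a}\otimes(W'')^{\otimes b}$ is induced by $N_a\otimes N_b$. So $C_d\to W^{\otimes d}$ is injective.

\emph{Step 3 ($p=2$).} Now $W$ is a vector space. The image of $F(\rho_2)$ consists of symmetric tensors and contains all tensors $v\otimes w+w\otimes v$. Since $\kappa$ is perfect,
$$\bigoplus_nC_n=\Sym(W)/(w^2:w\in W')$$
for some subspace $W'\subset W$. The vanishing of $C_{d+1}$ forces $W'=W$. So $C_d$ is the usual exterior power of $W$, and again $C_d\to W^{\otimes d}$ is injective.
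\end{proof}

\end{document}
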